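\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\Ord}{\mathrm{Ord}_{\mathrm{der}}}
\newcommand{\Stab}{\mathrm{Stab}^{\dagger}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{Orders of autoequivalences of K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that $390$ is the maximum order, modulo even shifts, of an autoequivalence of a complex projective K3 surface which fixes a stability condition in Bridgeland's component up to rotation. We determine all such orders that are not divisible by $4$, and show that the maximum order of a group of autoequivalences fixing one stability condition in this sense is $4{,}423{,}680$. We also answer in the negative Keum's question on automorphisms of Calabi--Yau threefolds.
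\end{abstract}

\maketitle

\section{Introduction}

The derived category of a K3 surface has more symmetries than the surface, and one would like to know how large its finite symmetries can be. For the surface itself, Keum \cite{Keum} proved that the finite orders of automorphisms of complex K3 surfaces are the integers $N$ with $\phi(N)\le 20$, the largest being $66$. Kond\=o \cite{Ko2} proved that the largest finite group has order $3{,}840$. For the derived category, the analogous problem has been solved in the symplectic case by Gaberdiel--Hohenegger--Volpato \cite{GHV} and Huybrechts \cite{Huy}, and for Picard number one by Fan--Lai \cite{FL}. Here we find the analogues of $66$ and $3{,}840$ without either restriction.

Let $X$ be a complex projective K3 surface and $\Stab(X)$ the component of its space of stability conditions constructed by Bridgeland \cite{Br}. The group $\bbC$ acts on $\Stab(X)$ by rotating and rescaling central charges. For $\sigma\in\Stab(X)$ put
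$$G(X,\sigma):=\{\Psi\in{\rm Aut}\,D^b(X)\mid \Psi(\sigma)\in\sigma\cdot\bbC\}/\langle[2]\rangle .$$
This is a finite group. Its elements are the symmetries of \textit{Gepner type} in the sense of Toda \cite{Toda}. Every finite subgroup of ${\rm Aut}(X)$ embeds in some $G(X,\sigma)$. Let $\Ord$ be the set of orders of elements of $G(X,\sigma)$, for all $X$ and $\sigma$.

\bigskip
\noindent{\bf Main Theorem.}
$$\max\Ord=390 .$$
\textit{A positive integer not divisible by $4$ belongs to $\Ord$ if and only if it divides one of}
$$46,\ 126,\ 150,\ 190,\ 198,\ 210,\ 234,\ 238,\ 270,\ 286,\ 330,\ 390 .$$

\medskip
Since $\phi(390)=96$ and $\phi(286)=120$, while the total cohomology has rank $24$, Keum's description by the Euler function does not extend. For example, $143$ occurs and $51$ does not.

The group $G(X,\sigma)$ has two characters, given by its action on the $2$-form and on the central charge. An element is called \textit{symplectic} if both are trivial on it. The large orders come from elements on which the two characters have coprime orders. By contrast, the mirrored automorphisms of Hull--Isra\"el--Sarti \cite{HIS} combine two actions of the same order.

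The shift $[1]$ is a central involution of $G(X,\sigma)$, so an odd $N$ lies in $\Ord$ exactly when $2N$ does. Main Theorem therefore follows from the next two statements.

\begin{theorem}\label{max}
Every element of $G(X,\sigma)$ has order at most $390$.
\end{theorem}

\begin{theorem}\label{odd}
An odd positive integer belongs to $\Ord$ if and only if it divides one of
$$23,\ 63,\ 75,\ 95,\ 99,\ 105,\ 117,\ 119,\ 135,\ 143,\ 165,\ 195 .$$
\end{theorem}

The orders in Theorem \ref{odd} are realized in Section 3. We use the twisting and gluing of lattices developed by McMullen \cite{Mc} for automorphisms of positive entropy. Theorem \ref{max} is proved in Section 4, and the remaining half of Theorem \ref{odd} in Section 5. As in \cite{Keum}, we go through the possible eigenvalues on cohomology. An autoequivalence has no fixed locus, so we use two other facts in place of the Lefschetz formula: the Mukai lattice is unimodular, and no root is orthogonal to both the $2$-form and the central charge.

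In Section 6 we bound the whole group.

\begin{theorem}\label{group}
For all $X$ and $\sigma$,
$$|G(X,\sigma)|\le 4{,}423{,}680=2^{15}\cdot3^3\cdot5 .$$
The bound is attained. When it is, the transcendental lattice of $X$ is $A_2(2)$ or $A_2(4)$.
\end{theorem}

Keum \cite[Question]{Keum} asked whether Calabi--Yau threefolds $Y$ satisfy
$$\phi\bigl(\ord(g^*|H^j(Y))\bigr)\le b_j(Y)$$
for every automorphism $g$ whose action on $H^j(Y)$ has finite order. Separate actions of coprime orders give counterexamples here too. They are constructed in Section 7.

\begin{theorem}\label{cy}
For each $j\in\{2,3,4\}$ there are a simply connected smooth projective Calabi--Yau threefold $Y$ and an automorphism $g$ of $Y$ such that $g^*|H^j(Y)$ has finite order $N$ with $\phi(N)>b_j(Y)$. For $j=2,4$ one can take $g$ of finite order.
\end{theorem}

\begin{remark}
Main Theorem is less complete than its model in \cite{Keum}. We work only over $\bbC$, and we bound the orders divisible by $4$ without listing them. We also do not address whether every element of finite order in ${\rm Aut}\,D^b(X)/\langle[2]\rangle$ lies in some $G(X,\sigma)$. For this problem see \cite{FL}.
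\end{remark}

\medskip\noindent{\bf Question.} Which multiples of $4$ belong to $\Ord$?

\bigskip\noindent{\bf Notation}

\begin{itemize}
\item $\Lambda$ : the even unimodular lattice of signature $(4,20)$.
\item $A_n,D_n,E_n$ : the positive definite root lattices.
\item $M(k)$ : the lattice $M$ with its form multiplied by $k$.
\item $[a,b,c]$ : the lattice with Gram matrix $\left(\begin{smallmatrix}a&b\\b&c\end{smallmatrix}\right)$.
\item $D(M)=M^\vee/M$ : the discriminant group. Its order is $\det M$, its minimal number of generators is $\ell(M)$, and its quadratic form is $q_M$.
\item A \textit{root} is a vector of square $-2$, or of square $2$ in a positive definite lattice.
\item $\phi$ : the Euler function, and $\psi(d):=\max\{\phi(d),2\}$.
\item $\Phi_d$ : the $d$-th cyclotomic polynomial.
\item $\Lambda_d:=\ker\Phi_d(g)$ for an isometry $g$ of $\Lambda$. The index $d$ is \textit{present} if $\Lambda_d\ne0$.
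\item Two distinct indices are \textit{linked} if the larger is the smaller times a prime power.
\end{itemize}

\section{Preliminaries}

We identify the Mukai lattice $\widetilde H(X,\bbZ)$ with $\Lambda$. Let $\omega$ span $H^{2,0}(X)$, let $T_X$ be the transcendental lattice, and put $\mathcal N(X)=T_X^\perp$. The central charge of $\sigma$ is the pairing with a vector $\Omega\in\mathcal N(X)\otimes\bbC$.

Let $\mathcal P_0$ be the set of vectors in $\mathcal N(X)\otimes\bbC$ whose real and imaginary parts span a positive plane, and which are orthogonal to no root of $\mathcal N(X)$. It has two components $\mathcal P_0^\pm$, exchanged by conjugation. We use two known facts.

\begin{itemize}
\item (\cite{Br}, Theorem 1.1) The map $\sigma\mapsto\Omega$ is a Galois covering $\Stab(X)\to\mathcal P_0^+$. The autoequivalences which preserve $\Stab(X)$ and act trivially on $\Lambda$ act freely and form the covering group.
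\item (\cite{Har}, Proposition 7.9) A Hodge isometry of $\Lambda$ which preserves the orientation of positive $4$-spaces is induced by an autoequivalence preserving $\Stab(X)$.
\end{itemize}

The symplectic case of the following statement is in \cite{Huy}, with the same proof.

\begin{proposition}\label{iso}
The action on $\Lambda$ identifies $G(X,\sigma)$ with the finite group
$$\{g\in O(\Lambda)\mid g\omega\in\bbC\omega,\ g\Omega\in\bbC\Omega\}.$$
\end{proposition}

\begin{proof}
The displayed group preserves an oriented positive $4$-space, so it is finite.

Let $\Psi(\sigma)=\sigma\cdot\lambda$, and suppose that $\Psi$ is trivial on $\Lambda$. Then $\lambda$ fixes the central charge, so $\lambda\in2\bbZ$. An even shift of $\Psi$ is then a covering transformation with a fixed point, hence trivial.

Conversely, lift an element $g$ of the displayed group to an autoequivalence $\Psi$ preserving $\Stab(X)$. Then $\Psi(\sigma)$ has the same central charge as some $\sigma\cdot\lambda$. After composing $\Psi$ with a covering transformation, the two are equal.
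\end{proof}

\begin{proposition}\label{realize}
Let $H\subset O(\Lambda)$ be a group. Let $\omega,\Omega\in\Lambda\otimes\bbC$ be isotropic common eigenvectors of $H$ with $(\omega,\bar\omega)>0$ and $(\Omega,\bar\Omega)>0$. Let $T$ be the smallest primitive sublattice with $\omega\in T\otimes\bbC$. Assume that
\begin{enumerate}
\item $T$ is nondegenerate and $\Omega\perp T$;
\item no root is orthogonal to both $\omega$ and $\Omega$;
\item $\rank T+\ell(T)\le21$.
\end{enumerate}
Then $H$ embeds in some $G(X,\sigma)$ with $T_X\cong T$.
\end{proposition}

\begin{proof}
The lattice $T^\perp$ has two positive squares and rank at least $\ell(T^\perp)+3$. It therefore splits off a hyperbolic plane $U$ (\cite{Nik}, Corollary 1.13.5). By the surjectivity of the period map, $(U^\perp,\omega)$ is the second cohomology of a K3 surface $X$. Its N\'eron--Severi lattice has a positive vector, so $X$ is projective. One of $\Omega,\bar\Omega$ lies in $\mathcal P_0^+$. Now apply Proposition \ref{iso}.
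\end{proof}

Note that (3) holds whenever $\rank T\le10$.

\begin{proposition}\label{leech}
Let $H\subset G(X,\sigma)$ be a group of symplectic elements, and put $r=\rank\Lambda^H$.
\begin{enumerate}
\item $($\cite{GHV}, \cite{Huy}$)$ The group $H$ acts faithfully on the Leech lattice, with coinvariant lattice $(\Lambda^H)^\perp(-1)$. The fixed lattice $F$ of this action has rank $r\ge4$.
\item $($\cite{HL}$)$ If $H$ is cyclic of order $m$, then $m\le15$ and $r\le r(m)$, where
$$\begin{array}{c|ccccccccc}
m&1&2&3&4&5&6&7&8&\ge9\\ \hline
r(m)&24&16&12&10&8&8&6&6&4
\end{array}$$
The value $m=13$ does not occur.
\item $($\cite{HM}$)$ Let $F$ be the fixed lattice of any group of isometries of the Leech lattice, with $\rank F\ge4$. The pointwise stabilizer of $F$ has order $245{,}760$ if $F\cong D_4(2)$, and at most $30{,}720$ otherwise. It has order at most $512$ if $\rank F\ge8$.
\end{enumerate}
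\end{proposition}

Recall that the resultant ${\rm Res}(\Phi_d,\Phi_e)$ is $\pm p^{\phi(e)}$ if $d=p^ke$ with $p$ prime and $k\ge1$. It is $\pm1$ if $d\ne e$ are not linked \cite{Ap}.

\begin{lemma}\label{link}
Let $g\in O(\Lambda)$ have finite order, and assume that $\rank\Lambda_d=\phi(d)$.
\begin{enumerate}
\item $\det\Lambda_d$ divides the product of the ${\rm Res}(\Phi_d,\Phi_e)$ over the present indices $e\neq d$.
\item If $\Lambda_d$ has signature $(2,6)$ or $(2,14)$, then $d$ is linked to a present index.
\item If $d=p$ or $2p$ for an odd prime $p$, then $p\mid\det\Lambda_d$. Hence $d/p$ is present, or $dp^k$ is present for some $k\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The group $D(\Lambda_d)$ is a quotient of two fractional ideals of $\bbZ[\zeta_d]$, hence a cyclic module. It is equivariantly isomorphic to $D(\Lambda_d^\perp)$, so it is killed by the product of the $\Phi_e(\zeta_d)$.

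(2) No even unimodular lattice has one of these signatures. Apply (1).

(3) The alternating form $(x,(g-g^{-1})y)$ on $\Lambda_d$ has determinant $p\det\Lambda_d$, which must be a square.
\end{proof}

\begin{lemma}\label{hermite}
An even definite lattice without roots of rank $2$, $4$, $6$, $8$ has determinant at least $12$, $64$, $192$, $256$ respectively.
\end{lemma}

\begin{proof}
The minimum is at least $4$, and the Hermite constants satisfy $\gamma_r^r=4/3$, $4$, $64/3$, $256$ for $r=2,4,6,8$ \cite{CS}.
\end{proof}

We use the gluing of even lattices along discriminant forms as in \cite{Nik}. Isometries acting trivially on the discriminant groups extend to the glued lattice.

By Milgram's formula, $q_M$ determines the signature of $M$ modulo $8$. For an odd prime $p$, each of $\bbZ/p$ and $(\bbZ/p)^2$ carries two nondegenerate forms, and their signatures differ by $4$. Hence \textit{a form on one of these groups is determined by its signature modulo $8$.}

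\section{Examples of Autoequivalences}

In this section we realize the orders listed in Theorem \ref{odd}. All the isometries in the first two examples act trivially on the discriminant group.

\begin{example}\label{Tq}
Let $q\in\{3,5,7,9,11,13,17,19,23,25,27\}$ be a power of the prime $p$. There is an even lattice $T_q$ of signature $(2,\phi(q)-2)$ and determinant $p$, with an isometry of characteristic polynomial $\Phi_q$. For $q\ne23$ it is the transcendental lattice of a K3 surface with an automorphism of order $q$ acting trivially on the Picard group (\cite{Ko1}, \cite{OZ}). For $q=23$ it is constructed in \cite{BCMS}.

We also equip $A_6$ and $E_6$ with elements of their Weyl groups having characteristic polynomials $\Phi_7$ and $\Phi_9$.
\end{example}

\begin{example}\label{Me}
Let $e=3$ or $5$. Put
$$P=\Phi_e\Phi_{15},\qquad A=\bbZ[x]/(P),\qquad \theta_j=x^j+x^{-j},\qquad \bar x=x^{-1}.$$
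Write $P(x)=x^{(\deg P)/2}R(\theta_1)$, and factor $R=R_eR_{15}$ accordingly. The elements $\theta_1,\theta_2,\theta_4$ are units of $A$, because $4,8,16$ are not linked to $3,5,15$. Let $M_e$ be $A$ with the form
$$(y,z)=\Tr\frac{u\,y\bar z}{R'(\theta_1)},\qquad
u=\begin{cases}-\theta_2&\text{if }e=3,\\ -\theta_1\theta_4&\text{if }e=5,\end{cases}$$
and with the isometry given by multiplication by $x$.

By Euler's formula, the trace dual of $\bbZ[\theta_1]$ is $R'(\theta_1)^{-1}\bbZ[\theta_1]$. It follows that $M_e$ is even and that $M_e^\vee=(x-x^{-1})^{-1}A$. Since $P(-1)=1$ and $P(1)=e$, we get
$$M_e^\vee=(x-1)^{-1}A,\qquad \det M_e=e .$$

On the plane where $\theta_1=2\cos(2\pi k/15)$, the form has the sign of $u/R'(\theta_1)$. These signs are
$$\begin{array}{c|ccccc}k&1&2&4&5&7\\ \hline M_3&-&-&+&-&-\end{array}
\qquad\qquad
\begin{array}{c|cccccc}k&1&2&3&4&6&7\\ \hline M_5&+&-&-&-&-&-\end{array}$$
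Thus $M_3$ and $M_5$ have signatures $(2,8)$ and $(2,10)$, and $\ker\Phi_e$ is negative definite in both.

The sublattice $\ker\Phi_e=\Phi_{15}A$ is $\bbZ[\zeta_e]$ with the form $\Tr(uR_{15}y\bar z/R_e')$. Here $R_{15}(\zeta_e+\zeta_e^{-1})$ is $15/e$ times a unit. So $\ker\Phi_e=C(-15/e)$, where $C$ is even and positive definite of rank $e-1$, with $C^\vee=(x-1)^{-1}C$ and $\det C=e$. Hence $C=A_{e-1}$, and
\begin{equation}\label{long}
-(y,y)\ \ge\ \frac{15}{e}\cdot\frac{e-1}{e}\ >\ 2\qquad\text{for }0\ne y\in M_e^\vee\text{ with }\Phi_e(x)y=0 .
\end{equation}
\end{example}

\begin{lemma}\label{crit}
Let $g\in O(\Lambda)$ have order $N$. Let $a,b\ge3$ be distinct, and suppose that $\Lambda_a$ and $\Lambda_b$ each have two positive squares. If $L=(\Lambda_a\oplus\Lambda_b)^\perp$ has no roots and $\rank\Lambda_a+\ell(\Lambda_a)\le21$, then $N\in\Ord$.
\end{lemma}

\begin{proof}
Take for $\omega$ a very general vector with $(\omega,\bar\omega)>0$ in an eigenspace of $\Lambda_a\otimes\bbC$. It is isotropic, and no nonzero vector of $\Lambda_a$ is orthogonal to it. Choose $\Omega\in\Lambda_b\otimes\bbC$ in the same way, and apply Proposition \ref{realize}.
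\end{proof}

\begin{proposition}\label{exist}
All the integers listed in Theorem \ref{odd} belong to $\Ord$.
\end{proposition}

\begin{proof}
In each row of the following table, $S$ has signature $(4,18)$ and carries an isometry of order $N$.
$$\renewcommand\arraystretch{1.15}
\begin{array}{|c|c|l|l|}\hline
N&(a,b)&S&B\\ \hline
95&(5,19)&T_5\oplus T_{19}&\\
119&(7,17)&T_7\oplus T_{17}&\\
143&(11,13)&T_{11}\oplus T_{13}&\text{chosen below}\\
165&(11,15)&T_{11}\oplus M_5&\\
195&(15,13)&M_3\oplus T_{13}&\\ \hline
75&(3,25)&T_3\oplus T_{25}&[4,1,4](-1)\\
135&(5,27)&T_5\oplus T_{27}&[4,1,4](-1)\\
105&(15,7)&M_3\oplus T_7\oplus A_6(-1)&A_2(-7)\\
99&(11,9)&T_{11}\oplus T_9\oplus E_6(-1)&[2,1,6](-3)\\ \hline
\end{array}$$
We claim that in each row there is a negative definite binary lattice $B$ without roots such that $q_B\cong-q_S$.

In the first five rows $D(S)$ is cyclic, so $S$ embeds primitively in $\Lambda$ (\cite{Nik}, Corollary 1.12.3). Its complement corresponds to a binary form of discriminant $-95$, $-119$, $-143$, $-55$, $-39$ respectively. The class numbers are $8,10,10,4,4$, and there are two genera in each case. Only the principal class has roots. So each genus contains a lattice without roots, and we take such a lattice for $B$.

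In the next three rows, $T_3$, $T_{27}$ and $M_3$ have signature $2$ modulo $8$. So the $3$-part of $q_S$ has a generator of square $2/3$. That of $q_B$ has a generator of square $-2/3$. In the last row, the $11$-part of $q_S$ is $q_{[2,1,6]}$ for the same reason. That of $q_B$ is its negative, because $3$ is a square modulo $11$. In these four rows the forms are also opposite at the remaining prime, by Milgram's formula. This proves the claim.

Glue $S$ and $B$ to $\Lambda$, and extend the isometry by the identity of $B$. Let $v\in L$. If $v\notin B$, then the projection of $v$ to $S\otimes\bbQ$ is a vector as in \eqref{long}. So $L$ has no roots. As $\rank\Lambda_a\le10$, Lemma \ref{crit} applies.

\medskip
Case $N=23$. Embed $T_{23}$ primitively in $\Lambda$. Its complement $T$ is positive definite of rank $2$. Extend the isometry by the identity of $T$. Apply Proposition \ref{realize} with $\omega\in T\otimes\bbC$ and with an eigenvector $\Omega\in T_{23}\otimes\bbC$.

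\medskip
Case $N=63$. The even unimodular lattice of signature $(2,10)$ has isometries with characteristic polynomials $\Phi_{36}$ and $\Phi_{42}$ \cite{Ko1}. Their direct sum has $L=0$, so $252\in\Ord$.

\medskip
Case $N=117$. Let $c$ be a rotation of order $3$ of $A_2$, let $\rho$ be a root, and put $\lambda=(c-1)\rho/3$. Then $\lambda$ generates $D(A_2)$. Let $K$ be the overlattice of
$$A_2\oplus A_2\oplus\bbZ\beta\oplus\bbZ w,\qquad \beta^2=2,\quad w^2=78,$$
generated by $(\lambda,\lambda,0,w/3)$ and $(0,0,\beta/2,w/2)$. It is even of determinant $39$. Since $78/36>2$, its roots are those of $A_2\oplus A_2\oplus\bbZ\beta$.

Let $g$ act on $K$ as $(c,c^{-1},1,1)$, and put $v=(\rho,\rho,\beta,0)$. Then $v^2=6$, and no root of $K$ is orthogonal to $v$ modulo $3$. The vector $(g-1)v/3\equiv(\lambda,-\lambda,0,0)$ generates the $3$-part of $D(K)$, and its square is $4/3$.

A generator of $D(T_9)$ has square $-2/3$. So $K(-1)$ and $T_9\oplus T_{13}$ have opposite discriminant forms at $3$, and hence at $13$. Glue them to a unimodular lattice $\Lambda'$. On it $g$ has order $117$. We remove the roots of $K$ by passing to a neighbour of $\Lambda'$.

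Put $\pi=g-1$ on $T_9$, so that $3T_9=\pi^6T_9$ and $T_9^\vee=\pi^{-1}T_9$. Take $t\in\pi^4T_9\setminus\pi^5T_9$. Then $3\mid t^2$, and $\pi t/3$ generates $D(T_9)$. For one choice of the sign of $t$, the vector $y=t+v$ therefore satisfies $(g-1)y\in3\Lambda'$. Also $3\mid y^2$ and $y\notin3\Lambda'$. Choose $y'\equiv y$ modulo $3\Lambda'$ with $18\mid y'^2$. The Kneser neighbour
$$\Lambda=\{z\in\Lambda'\mid (z,y)\equiv0\bmod 3\}+\bbZ\,y'/3$$
is even and unimodular. It depends only on $y$ modulo $3\Lambda'$, so it is $g$-invariant.

A vector of $\Lambda\setminus\Lambda'$ has its $T_9$-component in $\pm t/3+T_9^\vee$, which does not contain $0$. Hence
$$L=\{z\in K(-1)\mid (z,v)\equiv0\bmod3\}.$$
This lattice has no roots, and Lemma \ref{crit} applies with $(a,b)=(9,13)$.
\end{proof}

\section{The Bound 390}

Let $g\in G(X,\sigma)$ have order $N$. Let $a$ and $b$ be the orders of its eigenvalues on $\omega$ and $\Omega$. Following the notation of \cite{Keum}, we write
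$$N=m.n,\qquad n=\lcm(a,b).$$
Then $g^n$ is symplectic of order $m$. Its fixed lattice contains $T_X\cap\Lambda_a$ and $\mathcal N(X)\cap\Lambda_b$, and each of these has two positive squares. By Proposition \ref{leech},
\begin{equation}\label{rank}
\psi(a)+\psi(b)\le r(m).
\end{equation}
From now on the roles of $a$ and $b$ are symmetric. We call the unordered pair $\{\lcm(a,2),\lcm(b,2)\}$ the \textit{type} of $g$. When $a\ne b$ we put
$$L=(\Lambda_a\oplus\Lambda_b)^\perp .$$
This lattice is orthogonal to $\omega$ and $\Omega$, so it is negative definite and has no roots. Moreover $\det L\le\det\Lambda_a\cdot\det\Lambda_b$.

Theorem \ref{max} follows from Lemmas \ref{m3}--\ref{m1}. In their proofs we use the following list of the even integers $d$ with $\psi(d)\le22$.
$$\begin{array}{|c|l||c|l|}\hline
\psi(d)&d&\psi(d)&d\\ \hline
2&2,4,6&12&26,28,36,42\\
4&8,10,12&16&32,34,40,48,60\\
6&14,18&18&38,54\\
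8&16,20,24,30&20&44,50,66\\
10&22&22&46\\ \hline
\end{array}$$

\begin{lemma}\label{m3}
If $m\ge3$, then $N\le378$.
\end{lemma}

\begin{proof}
If $\psi(a)+\psi(b)$ is at most $12,10,8,6,4$, then $n$ is at most $126,90,60,30,12$ respectively. By \eqref{rank}, $N$ is at most the largest of
$$3\cdot126,\quad 4\cdot90,\quad 6\cdot60,\quad 8\cdot30,\quad 15\cdot12 .\qedhere$$
\end{proof}

\begin{lemma}\label{m2}
If $m=2$, then $N\le390$.
\end{lemma}

\begin{proof}
Suppose that $n>195$. Since $\psi(a)+\psi(b)\le16$, the type is
$$\{18,22\},\quad\{10,42\},\quad\{14,30\}\quad\text{or}\quad\{16,30\},$$
and $n=198$, $210$, $210$ or $240$ respectively. Put $\Lambda^\pm=\ker(g^n\mp1)$. Then $\rank\Lambda^+\le16$. The indices occurring in $\Lambda^+$ divide $n$. Those occurring in $\Lambda^-$ divide $2n$ but not $n$, so they are multiples of $4$.

\medskip
Types $\{18,22\}$ and $\{10,42\}$. Here $\Lambda_a$ and $\Lambda_b$ have ranks $\phi(a)$ and $\phi(b)$, and together they span $\Lambda^+\otimes\bbQ$. So neither $1$ nor $2$ is present. This contradicts Lemma \ref{link}(3), with $p=11$ or $p=5$, because $p^2\nmid N$.

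\medskip
Type $\{14,30\}$. Let $a\in\{7,14\}$. Then $\Lambda_a$ and $\Lambda_b$ have ranks $6$ and $8$, and their complement in $\Lambda^+$ has rank at most $2$. By Lemma \ref{link}(3), $g$ has an eigenvalue $\pm1$ on this complement, so all its eigenvalues there are $\pm1$. The indices $d$ occurring in $\Lambda^-$ satisfy $4\mid d$ and $\phi(d)\le10$. Thus no present index is linked to $b\in\{15,30\}$. This contradicts Lemma \ref{link}(2).

\medskip
Type $\{16,30\}$. Here $\Lambda^-$ has rank $8$. Its indices are multiples of $32$, and $\phi(32)=16$. This is impossible.
\end{proof}

\begin{lemma}\label{m1}
If $m=1$, then $N\le390$.
\end{lemma}

\begin{proof}
Suppose that $n>390$. By \eqref{rank} the type is in the following list.
$$\begin{array}{c|l}
\phi(a)+\phi(b)&\text{type}\\ \hline
24&\{30,32\},\ \{24,34\},\ \{30,34\},\ \{26,36\},\ \{26,42\}\\
22&\{14,60\},\ \{22,36\},\ \{22,42\}\\
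20&\{28,30\},\ \{20,42\}
\end{array}$$
In all cases $\phi(a),\phi(b)\ge6$. So $\Lambda_a$ and $\Lambda_b$ have signatures $(2,\phi(a)-2)$ and $(2,\phi(b)-2)$, and $L$ has rank $0$, $2$, $4$ in the three rows.

\medskip
Case $\rank L=0$. Only $a$ and $b$ are present, and they are not linked. The first three types contradict Lemma \ref{link}(2). The last two contradict Lemma \ref{link}(3) with $p=13$.

\medskip
Case $\rank L=2$. Every index $d$ linked to $60$ has $\phi(d)\ge4$, and $7,14$ are not linked to $60$. So the type $\{14,60\}$ contradicts Lemma \ref{link}(2).

For the other two types let $a\in\{11,22\}$. By Lemma \ref{link}(3), one eigenvalue of $g$ on $L$ is $\pm1$, and then so is the other. Lemma \ref{link}(1) gives $\det\Lambda_a\le11$ and $\det\Lambda_b=1$. Hence $\det L\le11$, contradicting Lemma \ref{hermite}.

\medskip
Case $\rank L=4$. We may assume that $(a,b)$ is one of
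$$(15,28),\quad(30,28),\quad(20,21),\quad(20,42).$$
If $5$ or $10$ were present, it would be the only index in $L$, contrary to Lemma \ref{link}(3). So the only present index that can be linked to $a$ is $a/5$, and the only one that can be linked to $b$ is $b/7$. These are two distinct elements of $\{3,4,6\}$. By Lemma \ref{link}(2), $a/5$ is present.

If $b/7$ were present too, then $\Lambda_{a/5}$ and $\Lambda_{b/7}$ would have rank $2$ and would span $L\otimes\bbQ$. One of the two indices is $3$ or $6$, so this contradicts Lemma \ref{link}(3) with $p=3$.

Therefore $\det\Lambda_b=1$ and $\det\Lambda_a\le25$. Hence $\det L\le25$, contradicting Lemma \ref{hermite}.
\end{proof}

\section{The Odd Case}

We keep the notation of Section 4 and assume that $N$ is odd. Let $\mathcal S$ be the set of divisors of the integers listed in Theorem \ref{odd}. From \eqref{rank} we read off the following.

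\begin{itemize}
\item If $m\ge9$, then $N$ divides $27$, $33$ or $45$.
\item If $m=7$, then $N$ divides $105$.
\item If $m=5$, then $N$ divides $45$, $75$ or $105$.
\item If $m=3$, then $N$ divides $99$, $105$, $135$ or $189$.
\item If $m=1$, then either $N\in\mathcal S$, or $N$ is a multiple of one of
$$51,\ 57,\ 69,\ 77,\ 85,\ 91,\ 133,\ 189 .$$
\end{itemize}

The set $\Ord$ is closed under taking divisors. So Theorem \ref{odd} follows from Proposition \ref{exist} once these eight orders are excluded.

\begin{lemma}
$N\ne69,\ 133,\ 189$.
\end{lemma}

\begin{proof}
Otherwise, either $m=1$ and $\{a,b\}$ is $\{3,23\}$, $\{7,19\}$ or $\{7,27\}$, or $m=3$ and $\{a,b\}=\{7,9\}$. In each case equality holds in \eqref{rank}, so $1$ is not present. This contradicts Lemma \ref{link}(3) with $p=23$ or $p=7$.
\end{proof}

In the five remaining cases $m=1$ and $N=pq$, where $\{a,b\}=\{p,q\}$ and $p>q$ are primes. Only $1,p,q$ can be present, and $\rank\Lambda_p=p-1$. By Lemma \ref{link}, $\det\Lambda_p=p$ and $L=\Lambda_1\ne0$.

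The group $D(\Lambda_q)$ is killed by $g-1$. Hence it is $(\bbZ/q)^k$ with $k\le\rank\Lambda_q/(q-1)$. The sum $\Lambda_p\oplus\Lambda_q$ is primitive, because $\Phi_p$ and $\Phi_q$ generate the unit ideal. Therefore
\begin{equation}\label{disc}
-q_L\cong q_{\Lambda_p}\oplus q_{\Lambda_q},\qquad \det L=pq^k .
\end{equation}
If $\rank L=2$, then $k\le2$ and $\det L\equiv3\bmod4$.

\begin{lemma}
$N\ne57,\ 77,\ 91$.
\end{lemma}

\begin{proof}
If $\rank\Lambda_q=q-1$, then $L$ has rank $4$, $8$, $6$ respectively and $\det L\le N$. This contradicts Lemma \ref{hermite}.

The only other possibility is that $(p,q)=(19,3)$ or $(11,7)$, and $\rank L=2$. Then $k=0$ or $2$. The only even positive binary lattice of determinant $p$ is $C=[2,1,(p+1)/2]$, and it has roots. So $k=2$ and $L=C(-q)$.

The lattice $\Lambda_p$ has signature $2$ modulo $8$, so $q_{\Lambda_p}\cong q_C$. Comparing $p$-parts in \eqref{disc}, we find that $q$ is a square modulo $p$. This is false in both cases.
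\end{proof}

\begin{lemma}
$N\ne85$.
\end{lemma}

\begin{proof}
Otherwise $L(-1)$ has rank $4$ and determinant $85$. Let $C\subset L(-1)$ be the orthogonal complement of a shortest vector of the dual lattice. Then
$$\det C\le\gamma_4\cdot85^{3/4}<40 .$$
In a Minkowski reduced Gram matrix of $C$, the product of the diagonal entries is at most $2\det C$. These entries are even and at least $4$. So they all equal $4$, and $\det C\ge32$. If $x,y,z\in\{0,\pm1,\pm2\}$ are the other entries, then
$$32\le 64+2xyz-4(x^2+y^2+z^2)<40 .$$
Either $x,y,z$ are all even, or $xyz\in\{-2,4\}$. In the first case the Gram matrix vanishes modulo $2$. In the second it has rank $1$ modulo $3$.

But $L$ is nondegenerate modulo $2$ and modulo $3$, so its form has rank at least $2$ on every hyperplane.
\end{proof}

\begin{lemma}
$N\ne51$.
\end{lemma}

\begin{proof}
There is a unique even positive lattice $M$ of rank $4$ and determinant $17$ \cite{Nipp}. It contains $A_2\oplus A_1\oplus\langle102\rangle$ with index $6$, and its roots are those of $A_2\oplus A_1$. The lattice $\Lambda_3$ has rank $2$, $4$ or $6$.

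\medskip
Case $\rank\Lambda_3=2$. Then $L$ has rank $6$ and $\det L\le51$, contradicting Lemma \ref{hermite}.

\medskip
Case $\rank\Lambda_3=6$. Then $\rank L=2$, so $k=1$. Since $\Lambda_3$ has signature $(2,4)$, the $3$-part of $q_{L(-1)}$ is $-q_{A_2}$. So $L(-1)$ and $A_2$ glue to $M$. Then $L(-1)$ contains $A_1$, a contradiction.

\medskip
Case $\rank\Lambda_3=4$. Then $\rank L=4$, and $k=2$ by Lemma \ref{hermite}. The form $q_{\Lambda_3}$ has signature $0$, so it has a nonzero isotropic element. Hence
$$L(-1)=\{z\in M\mid (z,v)\equiv0\bmod3\}$$
for some $v\in M$. We have $3\mid v^2$, since otherwise the $3$-part of $D(L)$ would be cyclic.

Write $v=v_1+v_2+v_3$ according to the three summands above. No root of $M$ is orthogonal to $v$ modulo $3$. For $A_2$ this means that $v_1$ is congruent to a root modulo $3A_2^\vee$. So $v_1\in A_2$ and $v_1^2\equiv2\bmod3$. Likewise $v_2^2\equiv2$ in $\bbZ_3/3\bbZ_3$. Then $v_3\in\langle102\rangle\otimes\bbZ_3$, so $v_3^2\equiv0$. Thus $v^2\equiv1\bmod3$, a contradiction.
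\end{proof}

\section{Finite Groups}

In this section we prove Theorem \ref{group}. Recall that $O(D_4)$ is the Weyl group $W(F_4)$. The lattice $D_4$ contains $A_2\oplus A_2(2)$ with index $3$. The rotations of order $3$ in these two planes generate a Sylow $3$-subgroup $Q\cong(\bbZ/3)^2$ of $O(D_4)$.

Put $F_0=D_4(2)$. Over $\bbZ_2$ we have $A_2\cong A_2(-1)$, so
\begin{equation}\label{anti}
q_{F_0}\cong-q_{F_0}.
\end{equation}

\begin{lemma}
$|G(X,\sigma)|\le18\cdot245{,}760$. If equality holds, then $T_X\cong A_2(2)$ or $A_2(4)$.
\end{lemma}

\begin{proof}
Let $H$ be the subgroup of symplectic elements of $G=G(X,\sigma)$, and put $r=\rank\Lambda^H$. Let $a$ and $b$ be the orders of the two characters of $G$. Then $G/H\subset\mu_a\times\mu_b$, and $\psi(a)+\psi(b)\le r$ as in \eqref{rank}. We apply Proposition \ref{leech}.

If $r\ge8$, then $|G|\le512\cdot66^2$. If $r\le7$ and $F\not\cong F_0$, then $|G|\le30{,}720\cdot6\cdot12$. Both numbers are smaller than $18\cdot245{,}760$.

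Let $F\cong F_0$. Then $\Lambda^H$ is positive definite of rank $4$, and its discriminant form is $q_{F_0}$ by \eqref{anti}. This form has length $4$ and takes integer values on elements of order $2$. So $\Lambda^H(1/2)$ is even of determinant $4$, and $\Lambda^H\cong F_0$.

Now $G/H\subset W(F_4)$ acts by rotations on two orthogonal planes, and $a,b\in\{1,2,3,4,6\}$. If $|G/H|>18$, then $G/H$ is isomorphic to the full product $\mu_6\times\mu_6$ or $\mu_6\times\mu_4$. It then contains an element of order $6$ which fixes a plane pointwise. Such an element would lie in a parabolic subgroup of rank $2$, of type $A_2$, $B_2$ or $A_1\times A_1$. None of these has an element of order $6$.

If $|G/H|=18$, then $G/H$ contains $\mu_3\times\mu_3$, which is conjugate to $Q$. This determines $T_X$.
\end{proof}

\begin{lemma}
There is a pair $(X,\sigma)$ with $|G(X,\sigma)|\ge18\cdot245{,}760$.
\end{lemma}

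\begin{proof}
The Leech lattice has an involution with $(-1)$-eigenlattice $E_8(2)$. Its centralizer maps onto the group of determinant one isometries of $E_8$, with kernel of order $512$ (\cite{CS}, Chapter 10).

Write $E_8$ as the diagonal gluing of $D_4\oplus D_4$, and let $F_0\subset E_8(2)$ be the first summand. Its pointwise stabilizer $H$ in the isometry group of the Leech lattice has fixed lattice $F_0$. Moreover
$$|H|\ge512\cdot|W(D_4)|/2=49{,}152 .$$
So $|H|=245{,}760$ by Proposition \ref{leech}(3).

The group $Q$ acts diagonally on $E_8$ with determinant one. So each element of $Q$ extends to the Leech lattice. Also $Q$ acts faithfully on $\frac12F_0/F_0\subset D(F_0)$. The group $D(F_0)$ is $(\bbZ/2)^2\oplus(\bbZ/4)^2$, and the Sylow $3$-subgroups of its automorphism group have order $9$.

Let $C$ be the complement of $F_0$ in the Leech lattice. We conclude that the image of $O(C)$ in $O(q_C)$ contains a Sylow $3$-subgroup.

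By \eqref{anti}, $F_0$ and $C(-1)$ glue to $\Lambda$. By Sylow's theorem we can choose the gluing map so that it carries $Q$ into the image of $O(C)$. Then each element of $Q\times\{\pm1\}$ extends to $\Lambda$. The group $H$ is trivial on $D(C)$, so it extends by the identity of $F_0$.

These extensions generate a group of order at least $18|H|$. It acts by rotations on the two planes $A_2(2)$ and $A_2(4)$ of $F_0$. Since $C$ has no roots, Proposition \ref{realize} applies.
\end{proof}

\section{Calabi--Yau Threefolds}

Theorem \ref{cy} follows from the two propositions below and Poincar\'e duality.

\begin{proposition}\label{H2}
There is a simply connected Calabi--Yau threefold $Y$ with $b_2(Y)=19$ and an automorphism of order $56$ whose action on $H^2(Y)$ has order $56$. Note that $\phi(56)=24$.
\end{proposition}

\begin{proof}
On $B=\bbP^1\times\bbP^1$ take the forms
$$f=s_0(s_1^7-s_0^7),\qquad h=t_1^8-t_0^8 .$$
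Their product is a section of $-4K_B$. Let $W\to B$ be the Weierstrass fibration
$$y^2=x^3+fh\,x .$$
It has trivial canonical bundle and $h^1(\mathcal O_W)=h^2(\mathcal O_W)=0$. It is singular exactly along the curves $x=y=0$ over the $16$ lines $fh=0$.

Blow up the eight disjoint curves over $f=0$. Near a point where two lines cross, $f$ and $h$ are local coordinates on $B$. There the blow-up is covered by the charts
$$y_1^2=x+f_1h,\qquad y_1^2=x_1(h+fx_1^2).$$
The first is smooth. The second is the product of a line with an $A_1$ surface singularity. Blowing up the eight remaining singular curves therefore gives a smooth projective threefold $Y$. Both blow-ups are crepant, and there are $16$ exceptional prime divisors. Thus $K_Y=0$ and $h^1(\mathcal O_Y)=h^2(\mathcal O_Y)=0$.

The group $\pi_1(Y)$ is generated by loops in the zero section and loops in a smooth fibre. The zero section is simply connected. So is the fibre over a general point of $fh=0$, which has type $III$, and loops in nearby fibres retract into it. Hence $\pi_1(Y)=1$.

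\medskip
Claim: the Mordell--Weil group is finite.

Let $C$ and $C'$ be the smooth projective curves $u^4=f$ and $v^4=h$. Let $E$ be the curve $y^2=x^3+x$, with its automorphism $\iota(x,y)=(-x,iy)$. A rational section $(x,y)$ gives a map
$$\bigl(x/(uv)^2,\ y/(uv)^3\bigr):C\times C'\to E .$$
Such a map is a morphism of the form $\alpha(c)+\beta(c')$. The substitution $u\mapsto iu$ composes it with $\iota$. So $(1-\iota)\beta$ is constant, and then $\beta$ is constant. By symmetry so is $\alpha$. The section is therefore given by a fixed point of $\iota$. This proves the claim.

\medskip
All fibres of $W\to B$ are integral. So the divisor class group of $W$ has rank $3$, and
$$b_2(Y)=\rho(Y)=3+16=19 .$$
The automorphism $(s_1,t_1)\mapsto(\zeta_7s_1,\zeta_8t_1)$ preserves $f$, $h$ and the centres of both blow-ups. It lifts to an automorphism of $Y$ of order $56$. This permutes the exceptional divisors in cycles of lengths $1$, $7$ and $8$. Their classes are linearly independent, so the action on $H^2(Y)$ has order $56$.
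\end{proof}

\begin{proposition}\label{H3}
There is a simply connected Calabi--Yau threefold $Y$ with $b_3(Y)=40$ and an automorphism whose action on $H^3(Y)$ has finite order divisible by $140$. Note that $\phi(140)=48$.
\end{proposition}

\begin{proof}
By \cite{Per} there are rational elliptic surfaces $S$ and $S'$ with a section whose singular fibres are $I_7+5I_1$ and $I_5+I_4+3I_1$. Choose coordinates on the bases so that the two sets of critical values are disjoint. Then $Y=S\times_{\bbP^1}S'$ is a simply connected Calabi--Yau threefold with $h^{1,1}=h^{2,1}=19$ (Schoen \cite{Sch}). So $b_3(Y)=40$.

The fibre components which miss the zero section span the lattices $R=A_6$ and $R=A_4\oplus A_3$ in $E_8$, up to sign. Neither has a proper even overlattice, so both are primitive. Hence $E_8\to R^\vee$ is onto. So the Mordell--Weil group $E_8/R$ maps onto $R^\vee/R$, the product of the component groups.

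We can therefore choose translations $\tau$ of $S$ and $\tau'$ of $S'$ which rotate each of the cycles $I_7$, $I_5$, $I_4$ by one step. Put $g=\tau\times\tau'$. Since $b_5(Y)=0$, all of $H^3(Y)$ is primitive. Thus $g^*$ preserves both the integral lattice and the positive Hodge form, and it has finite order on $H^3(Y)$.

Let $C_0+\dots+C_{r-1}$ be one of the three cycles, and let $E$ be the smooth fibre of the other surface over the same point. Take loops $\gamma,\gamma'$ on $E$ with $\gamma\cdot\gamma'=1$. Since $g$ acts on $E$ by a translation, the class
$$z=\sum_{i=0}^{r-1}\zeta_r^{\,i}\,[C_i\times\gamma]\in H_3(Y,\bbC)$$
satisfies $g_*z=\zeta_r^{-1}z$. Near this fibre, $Y$ is differentiably the product of $E$ with a neighbourhood of the cycle. Hence
$$z\cdot[C_0\times\gamma']=\pm(\zeta_r+\zeta_r^{-1}-2)\ne0 .$$
So $g$ has eigenvalues of orders $7$, $5$ and $4$ on $H^3(Y)$.
\end{proof}

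\begin{remark}
By spreading out and smooth proper base change, both constructions also contradict Keum's inequality in all but finitely many positive characteristics.

Over $\bbC$ the orders on $H^3$ are nevertheless bounded, because $b_3$ is bounded for Calabi--Yau threefolds (\cite{HLS}, Corollary 1.4).
\end{remark}

\end{document}
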